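\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{dfn}{Definition}
\newtheorem{question}{Question}[section]

\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Ev}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\tw}{tw}

\title{Phase Transition of Treewidth in Minor-Closed Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $G[p]$ be the random induced subgraph that keeps each vertex independently with probability $p$. We prove that the treewidth of $G[p]$ has a sharp threshold at $p=1/2$ in every proper minor-closed family of unbounded treewidth. Over the $n$-vertex graphs in the family, the largest expected treewidth is $\Theta(\sqrt{\log n})$ for fixed $0<p\le 1/2$, including the critical value, and is $\Theta(\sqrt n)$ for fixed $p>1/2$. No assumption on degrees or symmetry is needed.

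The same value is a threshold for computational hardness. When $p\le 1/2$, coloring, independent set, Hamiltonicity and many other problems can be solved exactly on $G[p]$ in expected time $n^{1+o(1)}$. When $p>1/2$, deciding 3-colorability of $G[p]$ remains NP-hard under randomized reductions, even for planar $G$. The main tool is a bound of $2^{-k^2/3}$ on the probability that a randomly 2-colored plane graph has $k$ disjoint red crossings in each of two directions.
\end{abstract}

\section{Introduction}

For a graph $G$ and a number $p\in[0,1]$, we write $G[p]$ for the random induced subgraph that keeps each vertex independently with probability $p$. We write $G(p)$ for the random spanning subgraph that keeps each edge independently with probability $p$. These are site and bond percolation on $G$.

One reason to study these models is to learn whether computational difficulty survives noise. The smoothed analysis of Spielman and Teng \cite{SpT} shows that sometimes it does not. On the other hand, Bennett, Reichman and Shinkar \cite{BRS} proved that coloring and other classical problems on general graphs stay hard after random deletion of edges or vertices.

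Liu and Wei \cite{LW} began a systematic study of the case where $G$ belongs to a minor-closed family. Motivated by a question of Reichman about 3-coloring planar graphs, they determined the thresholds for degeneracy and choosability of $G(p)$ in many families. They ended by asking for sharp thresholds for their properties, and by proposing the study of global properties that are NP-hard already on planar graphs.

Deleting edges at a constant rate cannot make planar 3-coloring easy, because an edge can be protected by many parallel gadgets (see Section \ref{sec:remarks}). Planarity prevents the same protection for vertices. This leads to the following question.

\begin{question}\label{q:planar}
For which $p$ can the 3-colorability of $G[p]$ be decided efficiently for every planar graph $G$?
\end{question}

We answer this question by determining the treewidth of $G[p]$ in the worst case, for every minor-closed family. For planar graphs our results give the following.\footnote{We write a.a.s.\ for ``with probability tending to 1''. The precise meaning of hardness is given in Theorem \ref{thm:alg}.}

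\begin{corollary}\label{cor:planar}
If $p\le 1/2$ and $G$ is a planar graph on $n$ vertices, then $G[p]$ has treewidth at most $28\sqrt{\log_2 n}$ a.a.s., and its 3-colorability can be decided in expected time $n^{1+o(1)}$. For every fixed rational $p>1/2$, there are planar graphs $G$ for which $G[p]$ has treewidth $\Omega(\sqrt n)$ a.a.s., and deciding 3-colorability of $G[p]$ for planar $G$ is NP-hard under randomized reductions.
\end{corollary}

Apart from the constant 28, the same statement holds for graphs in any fixed surface, linklessly embeddable graphs, graphs with Colin de Verdi\`ere parameter at most a fixed $k\ge3$, and $K_t$-minor free graphs for fixed $t\ge5$. Table \ref{table} summarizes the general picture.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Proper minor-closed family & Fixed $p$ & Treewidth of $G[p]$ & 3-coloring $G[p]$\\
\hline\hline
Excludes some planar graph & any & $O(1)$ & linear time\\
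\hline
Contains all planar graphs & $0<p\le 1/2$ & $\Theta(\sqrt{\log n})$ & expected time $n^{1+o(1)}$\\
\cline{2-4}
 & $p>1/2$ & $\Theta(\sqrt n)$ & NP-hard\\
\hline
\end{tabular}
\caption{The worst case over the $n$-vertex graphs $G$ in the family.}\label{table}
\end{table}

\subsection{Definitions and main questions}

A \emph{minor} of $G$ is a graph obtained from a subgraph of $G$ by contracting edges. A family of finite graphs is \emph{minor-closed} if it contains all minors of its members, and \emph{proper} if it omits some graph.

A \emph{tree-decomposition} of $G$ is a family of subsets of $V(G)$, called \emph{bags}, indexed by the nodes of a tree. Every edge must have both ends in some bag, and the bags containing any given vertex must form a nonempty subtree. Its \emph{width} is the largest size of a bag minus one. The \emph{treewidth} $\tw(G)$ is the least possible width.

\begin{dfn}
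For a family $\G$, let $w_\G(n,p)$ be the maximum of $\E[\tw(G[p])]$ over all $G\in\G$ with at most $n$ vertices.
\end{dfn}

The next definition adapts the notion of a sharp threshold in \cite{LW} to vertex deletion.

\begin{dfn}
A number $p^*$ is a \emph{sharp threshold} for $\G$ and treewidth $f(n)$ if the following hold, where sequences $(G_n)$ satisfy $G_n\in\G$ and $|V(G_n)|=n$.
\begin{enumerate}
\item For every sequence and every fixed $p<p^*$, we have $\tw(G_n[p])\le f(n)$ a.a.s.
\item For some sequence and every fixed $p>p^*$, we have $\tw(G_n[p])>f(n)$ a.a.s.
\end{enumerate}
\end{dfn}

\begin{question}\label{q:main}
Given a proper minor-closed family $\G$, what is the order of $w_\G(n,p)$? Is there a sharp threshold, and how does it depend on $\G$?
\end{question}

\paragraph{Remark.}
Every proper minor-closed family has treewidth $O(\sqrt n)$ \cite{AST}. The closest earlier result on Question \ref{q:main} is due to Li and M\"uller \cite{LM} and concerns a single lattice. They proved that bond percolation on the $n$-vertex square grid has treewidth $\Theta(\sqrt{\log n})$ for $p<1/2$ and $\Theta(\sqrt n)$ for $p>1/2$. Below $1/2$ the clusters in the grid are small. This is not true for general planar graphs, where large degrees allow clusters of polynomial size at every fixed $p>0$.

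Site percolation on planar graphs without symmetry has mostly been studied through infinite clusters. Peled \cite{Peled} proved a uniform positive lower bound on the critical probability for a wide class of circle packings. Glazman, Harel and Zelesko \cite{GHZ} proved that at $p\le1/2$ a locally finite planar graph has either no infinite cluster or infinitely many. We are not aware of an earlier polylogarithmic bound on $\tw(G[1/2])$ valid for all planar graphs.

\subsection{Our results}

Our main theorem is a Gaussian tail bound for treewidth.

\begin{theorem}\label{thm:tail}
For every proper minor-closed family $\G$ there are constants $C,c>0$ with the following property. Let $G\in\G$ have $n\ge1$ vertices, let $p\in[0,1]$, and put $\varepsilon=\max\{p-\frac12,0\}$. Then for every $k\ge0$,
\[
\Pr\bigl(\tw(G[p])\ge k\bigr)\le Cn^3\exp\bigl(2\varepsilon^2n-ck^2\bigr).
\]
In particular, $\tw(G[p])=O(\sqrt{\log n}+\varepsilon\sqrt n)$ a.a.s.\ and in expectation, uniformly in $G$ and $p$.
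\end{theorem}

DeVos et al.\ \cite{DeVos} proved that the vertices of a graph in a proper minor-closed family can be split into two sets inducing graphs of bounded treewidth. Theorem \ref{thm:tail} says that a uniformly random split already achieves $O(\sqrt{\log n})$. Together with matching constructions, it answers Question \ref{q:main}.

\begin{theorem}\label{thm:classification}
Let $\G$ be a proper minor-closed family, and fix $p\in(0,1]$. If $\G$ excludes some planar graph, then $w_\G(n,p)=O(1)$. Otherwise,
\[
w_\G(n,p)=\begin{cases}\Theta(\sqrt{\log n})&\text{if }p\le 1/2,\\ \Theta(\sqrt n)&\text{if }p>1/2,\end{cases}
\]
and $1/2$ is a sharp threshold for $\G$ and treewidth $f(n)$ whenever $f(n)=\omega(\sqrt{\log n})$ and $f(n)=o(\sqrt n)$.
\end{theorem}

Thus the threshold does not depend on the excluded minor, and there is no intermediate order of growth at the critical value. The next theorem answers Question \ref{q:planar}.

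\begin{theorem}\label{thm:alg}
Let $\G$ be a proper minor-closed family.
\begin{enumerate}
\item Suppose that a problem can be solved on $n$-vertex graphs in time $2^{o(w^2)}n$, given a tree-decomposition of width $w$. Then it has an exact algorithm whose expected running time on $G[p]$ is $n^{1+o(1)}$, uniformly over $n$-vertex graphs $G\in\G$ and $p\le1/2$.
\item Suppose that $\G$ contains all planar graphs, and fix a rational $p\in(1/2,1]$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no polynomial-time algorithm that, for every $G\in\G$, given $G$ and $G[p]$, decides whether $G[p]$ is 3-colorable and is correct with probability at least $2/3$.
\end{enumerate}
\end{theorem}

Statement 1 applies to chromatic number, maximum independent set, minimum dominating set and Hamiltonian cycle, all of which have algorithms running in time $2^{O(w\log w)}n$ \cite{Cygan}.

\section{Proof ideas and organization}

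\subsection{Notations}

Graphs are finite and simple unless we say otherwise. We write $[m]=\{1,\dots,m\}$. For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$. The $k$-\emph{grid} is the $k\times k$ square grid. Surfaces are closed and connected. In a \emph{random coloring} each vertex is red or blue, independently and with equal probability, and we identify $G[1/2]$ with the red subgraph. Colorings in this sense need not be proper.

A \emph{bramble} is a family of nonempty connected vertex sets, any two of which intersect or are joined by an edge. Its \emph{order} is the least size of a set meeting every member. The largest order of a bramble in $G$ is $\tw(G)+1$ \cite{ST}.

\subsection{Proof ideas}\label{sec:ideas}

The constructions above $1/2$ come from the triangular lattice. The main work is to prove Theorem \ref{thm:tail} at $p=1/2$. A union bound over all models of a grid minor is too wasteful, since there may be far too many of them. We replace it by a union bound over polynomially many crossing events.

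\begin{dfn}\label{dfn:frame}
A \emph{frame} is a plane graph whose outer face is bounded by a 4-cycle $\ell trb$. These four vertices are the left, top, right and bottom \emph{poles}, and all other vertices are \emph{inner}. A \emph{row} is a path from $\ell$ to $r$ with at least one internal vertex and with all internal vertices inner. A \emph{column} is such a path from $b$ to $t$.

Only inner vertices are colored. A row or column has a color if all its inner vertices have that color. Two such paths are \emph{disjoint} if they share no inner vertex. A \emph{red $k$-mesh} consists of $k$ disjoint red rows and $k$ disjoint red columns.
\end{dfn}

\begin{lemma}\label{lem:mesh}
For every frame and every integer $k\ge1$, a random coloring contains a red $k$-mesh with probability at most $2^{-k^2/3}$.
\end{lemma}

The exponent has the right order, as the $k$-grid shows. For critical percolation on the square lattice, Aizenman \cite{Aiz} proved a bound of the form $e^{-ck^2}$ for the existence of $k$ spanning clusters, using crossing estimates for that lattice. In a general frame either direction alone can be very easy to cross, so we have to play the two directions against each other.

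We first show that one red row together with $k$ disjoint red columns has probability at most $2^{-k}$. This uses the color switching method \cite{ADA}. An identity of the same kind for nested circuits in the triangular lattice was proved by Song et al.\ \cite{Song}. We would then like to cut a mesh into $k/3$ horizontal strips and pay $2^{-k}$ in each. The difficulty is that the strips are random. We recolor a few vertices so that consecutive strips are separated by a blue row lying directly under a red row. Such a pair can be recognized without looking at the strips, and a typical coloring has very few such pairs.

To obtain a mesh from large treewidth in a plane graph, we grow a connected set one vertex at a time, in an order fixed in advance. We stop when it has met half of a red bramble, and we cut its boundary into four arcs. These become the poles of a frame. Cutting a boundary into arcs that are all well connected to the outside is also a key step in \cite{GHZ}; here we measure the arcs by the bramble. Finally, we treat surfaces by passing to the universal cover, and general families by the graph minor structure theorem.

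\subsection{Organization of the paper}

Section \ref{sec:upper} gives the constructions. Section \ref{sec:mesh} proves Lemma \ref{lem:mesh}. Section \ref{sec:existence} applies it to plane graphs, to surfaces and to almost embeddable graphs. The main theorems are proved in Section \ref{sec:main}, and Section \ref{sec:remarks} contains remarks and questions.

\section{Upper bounds for the threshold probability}\label{sec:upper}

Let $\T$ be the triangular lattice, drawn on $\mathbb Z^2$ by adding the diagonal of slope 1 to every unit square. Let $T_m$ be its $m\times m$ square. A \emph{crossing} of a rectangle is a path of surviving vertices in the rectangle that joins two opposite sides.

We use a standard form of Kesten's theorem \cite{Kesten}; see also \cite[Chapter 5]{BR}. It follows from planar duality and the exponential decay of cluster radii in $\T$ below $1/2$.

\begin{lemma}[\cite{Kesten}]\label{lem:kesten}
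For every $p>1/2$ there is $c>0$ such that, in $\T[p]$, an $a\times b$ rectangle has a crossing between its two sides with $b$ vertices with probability at least $1-ae^{-cb}$.
\end{lemma}

The next lemma is the analogue for $\T$ of the lower bounds in \cite{LM}. The thinning argument is from \cite{ACCFR}.

\begin{lemma}\label{lem:lower}
Fix $p\in(0,1]$. Then a.a.s.\ $\tw(T_m[p])=\Omega(\sqrt{\log m})$. If $p>1/2$, then a.a.s.\ $\tw(T_m[p])=\Omega(m)$.
\end{lemma}

\begin{proof}
Suppose that $p\le1/2$, and let $k=\lfloor\sqrt{\log m/\log(1/p)}\rfloor$. There are $\lfloor m/k\rfloor^2=\omega(m)$ disjoint $k$-grids in $T_m$. Each survives with probability $p^{k^2}\ge1/m$, so a.a.s.\ one survives and the treewidth is at least $k$.

Now suppose that $p>1/2$, and fix $p'\in(1/2,p)$. We obtain $T_m[p']$ from $T_m[p]$ by deleting each vertex with probability $\theta=1-p'/p$. If $T_m[p]$ has fewer than $k$ disjoint horizontal crossings, then by Menger's theorem fewer than $k$ vertices meet them all. These vertices are all deleted with probability at least $\theta^k$. By Lemma \ref{lem:kesten} applied at $p'$, the probability of having fewer than $k$ disjoint horizontal crossings is therefore at most $\theta^{-k}me^{-cm}$. This tends to 0 for $k=\lfloor\delta m\rfloor$ with $\delta>0$ small. The same holds for vertical crossings. The unions of one horizontal and one vertical crossing then form a bramble of order at least $k$.
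\end{proof}

\begin{lemma}\label{lem:reduction}
Given a planar graph $J$ with $N$ vertices, one can construct in polynomial time a planar graph $G$ with the following properties.
\begin{enumerate}
\item If $J$ is 3-colorable, then so is $G$.
\item Fix $p>1/2$. If $J$ is not 3-colorable, then $G[p]$ is not 3-colorable with probability $1-o(1)$ as $N\to\infty$, uniformly in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
A visibility representation \cite{TT} gives in polynomial time a model of $J$ in a square grid of side $O(N)$. It consists of disjoint trees $F_v$ for $v\in V(J)$ and, for each edge $uv$ of $J$, one grid edge between $F_u$ and $F_v$, which we call a \emph{link}.

Tile $\T$ by $N\times N$ blocks $B_x$, indexed by the points $x$ of the square grid, and keep the blocks for which $x$ lies in one of the trees. A \emph{tie} is a lattice edge inside a kept block, or between $B_x$ and $B_y$ for an edge $xy$ of one of the trees. For every link $xy$, keep the $N$ axis-parallel edges between $B_x$ and $B_y$ as ordinary edges. Discard all other lattice edges. Finally, replace each tie $uv$ by $N$ \emph{diamonds}, where a diamond is a pair of adjacent new vertices that are both joined to $u$ and $v$. The resulting graph $G$ is planar.

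Given a proper 3-coloring of $J$, give all lattice vertices in the blocks of $F_v$ the color of $v$. This extends to the diamonds, which proves Statement 1.

For Statement 2, we show that the following hold a.a.s.\ in $G[p]$. Crossings refer to paths of ties.
\begin{itemize}
\item[(i)] For every tie, both new vertices of some diamond survive.
\item[(ii)] Every block has crossings in both directions, and for every tree edge $xy$ the rectangle $B_x\cup B_y$ has a lengthwise crossing.
\item[(iii)] For every link $xy$ there is an ordinary edge $uv$ such that $u$ is an end of a crossing of $B_x$ and $v$ is an end of a crossing of $B_y$.
\end{itemize}
There are polynomially many conditions. Each one in (i) fails with probability $(1-p^2)^N$, and each one in (ii) fails with exponentially small probability by Lemma \ref{lem:kesten}.

For (iii), suppose that the link is horizontal, and let $h=\lfloor N^{1/4}\rfloor$. For large $N$, an $N\times h$ rectangle has a lengthwise crossing with probability at least $1/2$. So on either short side, some vertex is an end of such a crossing with probability at least $1/(2h)$. By translation, an ordinary edge $uv$ satisfies (iii), using only the strip of height $2h-1$ centered on $uv$, with probability at least $1/(4h^2)$, provided that this strip fits in the two blocks. There are $\lfloor N/(2h)\rfloor$ disjoint such strips. Hence (iii) fails for this link with probability $\exp(-\Omega(N^{1/4}))$. Vertical links are symmetric.

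Assume (i)--(iii), and take a proper 3-coloring of $G[p]$. By (i), the ends of a tie have the same color whenever both survive. Horizontal and vertical crossings of a block meet. So by (ii), all crossings of all blocks of $F_v$ have one common color, which we assign to $v$. By (iii), this is a proper 3-coloring of $J$.
\end{proof}

\section{Meshes in randomly colored frames}\label{sec:mesh}

Fix a frame $Q$. For a row $\gamma$, let $D(\gamma)$ be the closed disc bounded by $\gamma$ and the path $\ell br$. An inner vertex not on $\gamma$ is \emph{below} $\gamma$ if it lies in $D(\gamma)$, and \emph{above} $\gamma$ otherwise. We write $\gamma\preceq\eta$ if $D(\gamma)\subseteq D(\eta)$. We write $\gamma\prec\eta$ if in addition the two rows are disjoint, or equivalently if all inner vertices of $\eta$ are above $\gamma$.

We use three standard consequences of the Jordan curve theorem.
\begin{itemize}
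\item[(P1)] Every row and every column share an inner vertex.
\item[(P2)] Disjoint rows are comparable under $\prec$.
\item[(P3)] Any two rows $\gamma,\eta$ have a greatest lower bound $\gamma\wedge\eta$ and a least upper bound $\gamma\vee\eta$ under $\preceq$, and both are contained in $\gamma\cup\eta$.
\end{itemize}
For (P3), take the union of $\gamma$, $\eta$ and the outer cycle. This graph is 2-connected. Its inner face at $b$ is bounded by $\ell br$ and $\gamma\wedge\eta$, and its inner face at $t$ is bounded by $\ell tr$ and $\gamma\vee\eta$.

By (P3), among the rows whose inner vertices lie in a prescribed set there is a lowest and a highest one, if there is any. Given a coloring $\omega$, let $\gamma_1$ be the lowest red row, and let $\gamma_j$ be the lowest red row with $\gamma_{j-1}\prec\gamma_j$. If there are $k$ disjoint red rows, then they are ordered by (P2), and induction shows that $\gamma_1,\dots,\gamma_k$ exist. We call them the \emph{canonical rows} of $\omega$. The $j$-th \emph{layer} $\Lambda_j$ is the set of inner vertices in $D(\gamma_j)\setminus D(\gamma_{j-1})$. Throughout, $D(\gamma_0)$ is empty and conditions involving $\gamma_0$ are void.

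\begin{lemma}\label{lem:local}
If a coloring $\omega'$ agrees with $\omega$ on $\Lambda_j$, then $\gamma_j$ is the lowest row above $\gamma_{j-1}$ that is red in $\omega'$. If $\omega'$ is opposite to $\omega$ on $\Lambda_j$, then $\gamma_j$ is the lowest row above $\gamma_{j-1}$ that is blue in $\omega'$.
\end{lemma}

\begin{proof}
Let $\eta\succ\gamma_{j-1}$ have the same color as $\gamma_j$ in $\omega'$. Then $\eta\wedge\gamma_j$ also has this color, and its inner vertices lie in $\Lambda_j$. So it is red in $\omega$, and hence $\gamma_j\preceq\eta\wedge\gamma_j\preceq\eta$.
\end{proof}

\begin{lemma}\label{lem:one}
A random coloring of a frame has a red column and $k$ disjoint red rows with probability at most $2^{-k}$. The same holds with rows and columns interchanged.
\end{lemma}

\begin{proof}
Let $\omega$ be a coloring with these paths. For $I\subseteq[k]$, let $\omega^I$ be obtained by reversing the colors in the layers $\Lambda_j$ with $j\in I$. It suffices to show that $(\omega,I)\mapsto\omega^I$ is injective.

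We claim that $\gamma_j$ is the lowest monochromatic row above $\gamma_{j-1}$ in $\omega^I$. Let $\eta\succ\gamma_{j-1}$ be monochromatic in $\omega^I$. If it has the color of $\gamma_j$, then $\gamma_j\preceq\eta$ by Lemma \ref{lem:local}. Otherwise the two rows are disjoint, and so they are comparable. If $\eta\prec\gamma_j$, then the inner vertices of $\eta$ lie in $\Lambda_j$, so $\eta$ is blue in $\omega$. This contradicts (P1), since $\omega$ has a red column. The claim follows.

Thus $\omega^I$ determines $\gamma_1,\dots,\gamma_k$ in turn. Their colors in $\omega^I$ determine $I$, and then $\omega$ is determined. The last sentence of the lemma follows by symmetry.
\end{proof}

\begin{dfn}
A pair of rows $(\alpha,\beta)$ with $\alpha\prec\beta$ is a \emph{seam} of a coloring if, among the rows $\eta$ with $\alpha\preceq\eta\preceq\beta$, the row $\alpha$ is the only blue one and $\beta$ is the only red one.
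\end{dfn}

Whether $(\alpha,\beta)$ is a seam does not depend on the colors below $\alpha$ or above $\beta$.

\begin{lemma}\label{lem:seams}
The red rows of distinct seams of a coloring are disjoint.
\end{lemma}

\begin{proof}
Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be seams. If $\beta\prec\alpha'$ or $\beta'\prec\alpha$, then $\beta$ and $\beta'$ are disjoint. Otherwise $\alpha'\prec\beta$ and $\alpha\prec\beta'$ by (P2). Then the red row $\beta\wedge\beta'$ lies between $\alpha$ and $\beta$, and also between $\alpha'$ and $\beta'$. So it equals both $\beta$ and $\beta'$. In the same way $\alpha=\alpha\vee\alpha'=\alpha'$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:mesh}}]
A red row and a blue column cannot both exist, and a blue column is as likely as a red column. So by interchanging rows and columns if necessary, we may assume that a red row exists with probability at most $1/2$.

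Let $N$ be the maximum number of disjoint red rows. The van den Berg--Kesten inequality \cite{BK} states that the probability that increasing events occur on disjoint sets of vertices is at most the product of their probabilities. It gives $\Pr(N\ge j)\le2^{-j}$. Hence for every $m\ge1$,
\begin{equation}\label{eq:moment}
\E\binom Nm=\sum_{j\ge1}\binom{j-1}{m-1}\Pr(N\ge j)\le\sum_{j\ge1}\binom{j-1}{m-1}2^{-j}=1.
\end{equation}

Let $m=\lceil k/3\rceil-1$, so that $3m+1\le k$. If $m=0$, then we are done by Lemma \ref{lem:one}. So assume that $m\ge1$.

Let $\omega$ be a coloring with a red $k$-mesh, and let $\gamma_1,\dots,\gamma_k$ be its canonical rows. For $i\in[m]$, put $\beta_i=\gamma_{3i}$. Let $\alpha_i$ be the highest row with $\gamma_{3i-1}\preceq\alpha_i\prec\beta_i$ such that each of its inner vertices is blue or lies on $\gamma_{3i-1}$. It exists by (P3), since $\gamma_{3i-1}$ is a candidate. Thus
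\[
\gamma_1\prec\alpha_1\prec\beta_1\prec\gamma_4\prec\alpha_2\prec\beta_2\prec\dots\prec\alpha_m\prec\beta_m\prec\gamma_{3m+1}.
\]
Let $\tau(\omega)=((\alpha_i,\beta_i):i\in[m])$. Let $\omega^*$ be obtained from $\omega$ by coloring all inner vertices of $\alpha_1,\dots,\alpha_m$ blue.

\begin{claim}\label{cl:inj}
The pair $(\tau(\omega),\omega^*)$ determines $\omega$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:inj}:}
From this pair we can form the coloring $\omega^+$ that is red on $\alpha_1,\dots,\alpha_m$ and agrees with $\omega^*$ elsewhere. It differs from $\omega$ only at vertices of $\alpha_i$ that are not on $\gamma_{3i-1}$, for $i\in[m]$. These vertices lie in $\Lambda_{3i}$. So $\omega^+$ agrees with $\omega$ on every $\Lambda_{3i-2}$ and $\Lambda_{3i-1}$. Starting from $\gamma_{3i-3}$, which is $\beta_{i-1}$ when $i>1$, Lemma \ref{lem:local} recovers $\gamma_{3i-2}$ and then $\gamma_{3i-1}$. An inner vertex of $\alpha_i$ is red in $\omega$ exactly when it lies on $\gamma_{3i-1}$. All remaining colors are those of $\omega^*$. \hfill$\Box$

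\begin{claim}\label{cl:seam}
Each $(\alpha_i,\beta_i)$ is a seam of $\omega^*$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:seam}:}
In $\omega^*$ the row $\alpha_i$ is blue and $\beta_i$ is red. Let $\alpha_i\preceq\eta\preceq\beta_i$. If $\eta$ is blue in $\omega^*$, then $\eta\prec\beta_i$, and each of its inner vertices is blue in $\omega$ or lies on $\gamma_{3i-1}$. So $\eta=\alpha_i$ by the choice of $\alpha_i$. If $\eta$ is red in $\omega^*$, then it is red in $\omega$, and $\gamma_{3i-1}\preceq\alpha_i\prec\eta$. So $\eta=\gamma_{3i}=\beta_i$. \hfill$\Box$

\medskip
Now fix a possible value $\tau$ of $\tau(\omega)$. For $0\le i\le m$, let $V_i$ be the set of inner vertices above $\beta_i$ and below $\alpha_{i+1}$. Here $\beta_0$ stands for $\ell br$ and $\alpha_{m+1}$ stands for $\ell tr$. We form a frame $Q_i$ with inner vertex set $V_i$ as follows. Take the part of $Q$ in the closed disc bounded by $\beta_i$ and $\alpha_{i+1}$. Contract the internal vertices of $\beta_i$ to a bottom pole and those of $\alpha_{i+1}$ to a top pole. Delete loops and repeated edges, keeping the outer cycle.

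Let $\Ev_\tau$ be the set of colorings in which
\begin{itemize}
\item[(a)] every pair in $\tau$ is a seam, and
\item[(b)] every $Q_i$ has a red row and $k$ disjoint red columns.
\end{itemize}
If $\tau(\omega)=\tau$, then $\omega^*\in\Ev_\tau$. Indeed, (a) is Claim \ref{cl:seam}. For (b), the colorings $\omega$ and $\omega^*$ agree on $V_i$, and $\gamma_{3i+1}$ is a red row of $Q_i$. Also, every column of $Q$ has a subpath from $\beta_i$ to $\alpha_{i+1}$ whose internal vertices lie in $V_i$. This subpath has an internal vertex, because it meets $\gamma_{3i+1}$. So the $k$ columns of the mesh give $k$ disjoint red columns of $Q_i$.

The sets $V_0,\dots,V_m$ are pairwise disjoint, and (a) does not depend on their colors. By Lemma \ref{lem:one},
\[
\Pr(\Ev_\tau)\le2^{-k(m+1)}\Pr(\text{every pair in $\tau$ is a seam}).
\]
By Lemma \ref{lem:seams}, a coloring has at most $N$ seams, so it satisfies (a) for at most $\binom Nm$ values of $\tau$. All colorings are equally likely, so Claim \ref{cl:inj} and \eqref{eq:moment} give
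\[
\Pr(\text{red $k$-mesh})\le\sum_\tau\Pr(\Ev_\tau)\le2^{-k(m+1)}\,\E\binom Nm\le2^{-k^2/3}.\qedhere
\]
\end{proof}

\section{Existence of meshes}\label{sec:existence}

\subsection{Plane graphs}

The bound in the next lemma depends only on the set $R$ and not on the size of $G$. We will need this for surfaces.

\begin{lemma}\label{lem:plane}
Let $G$ be a planar graph, let $R\subseteq V(G)$ induce a connected subgraph, and let $d=\sum_{v\in R}\deg_G(v)$. For every integer $k\ge1$, the probability that $G[1/2]$ has a bramble of order at least $8k$ whose members all meet $R$ is at most $|R|\,d^3\,2^{-k^2/3}$.
\end{lemma}

\begin{proof}
Draw $G$ in the sphere. Order $R$ as $v_1,v_2,\dots$ so that each $S_j=\{v_1,\dots,v_j\}$ induces a connected subgraph. For each $j$, contract a spanning tree of $G[S_j]$ to a vertex $s$ and delete the loops. List the edges at $s$ in their cyclic order, starting anywhere. These are the edges between $S_j$ and $V(G)\setminus S_j$. The end outside $S_j$ of such an edge is its \emph{outer end}.

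Each division of this list into four nonempty consecutive intervals $I_1,I_2,I_3,I_4$ gives a frame. Replace $s$ by a small 4-cycle $\ell trb$, attach the four intervals to its vertices in order, delete repeated edges, and take the empty disc bounded by the cycle as the outer face. The inner vertices are those of $G-S_j$. We obtain at most $|R|d^3$ frames, chosen independently of the coloring. By Lemma \ref{lem:mesh}, it suffices to show that if the red subgraph $M$ has a bramble $\B$ as in the statement, then one of these frames has a red $k$-mesh.

Let $\B_j$ consist of the members of $\B$ that meet $S_j$. The order of $\B_j$ rises from 0 to at least $8k$, and it rises by at most one at each step. Choose $j$ for which it equals $4k$, and write $S=S_j$. Then $\B\setminus\B_j$ has order at least $4k$.

Let $Y$ be a set of fewer than $4k$ vertices. Some members of $\B\setminus\B_j$ avoid $Y$, and they all lie in one component $K(Y)$ of $M-S-Y$. If $Y\subseteq Y'$ and $|Y'|<4k$, then $K(Y')\subseteq K(Y)$. Some member of $\B_j$ also avoids $Y$. Its union with $K(Y)$ is connected in $M-Y$ and meets $S$. Therefore
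\begin{equation}\label{eq:neighbor}
K(Y)\text{ has a neighbor in }S.
\end{equation}

Say that $Y$ \emph{blocks} an interval if $K(Y)$ contains no outer end of an edge in the interval. Call an interval \emph{heavy} if no set of fewer than $k$ vertices blocks it. Let $I_1$ be the shortest heavy initial interval of the list. Choose $I_2$ and $I_3$ in the same way from what remains, and let $I_4$ be the rest.

Each of $I_1,I_2,I_3$ is blocked by at most $k$ vertices: block the interval without its last edge, and add the outer end of that edge. So if the process stopped early, or if $I_4$ were not heavy, then at most $3k+(k-1)$ vertices would block the whole list. This contradicts \eqref{eq:neighbor}. Hence all four intervals exist and are heavy.

For every $Y$ with $|Y|<k$, the connected graph $K(Y)$ contains outer ends from both $I_1$ and $I_3$. By Menger's theorem, $M-S$ has $k$ disjoint paths between the outer ends of $I_1$ and those of $I_3$. They give $k$ disjoint red rows. In the same way $I_2$ and $I_4$ give $k$ disjoint red columns.
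\end{proof}

\subsection{Surfaces}

We use the following theorem of Geelen, Richter and Salazar.

\begin{theorem}[\cite{GRS}]\label{thm:GRS}
For every $g$ there is an integer $a$ such that, for all $k\ge2$ and every embedding of the $ak$-grid in a surface of Euler genus at most $g$, some $k\times k$ subgrid lies in a closed disc bounded by its boundary cycle.
\end{theorem}

The comparison with a covering graph in the next proof is in the spirit of \cite{BS}. We prove it by splitting one variable at a time, as in \cite{BK}.

\begin{lemma}\label{lem:surface}
For every $g$ there is an integer $a_1$ such that, for every $n$-vertex graph $G$ embedded in a surface of Euler genus at most $g$ and every integer $k\ge1$,
\[
\Pr\bigl(G[1/2]\text{ has the $a_1k$-grid as a minor}\bigr)\le n(6n+6g)^3\,2^{-k^2/3}.
\]
\end{lemma}

\begin{proof}
Let $a_1=24a$, with $a$ from Theorem \ref{thm:GRS}. By summing over components, we may assume that $G$ is connected. Let $\Sigma$ be the surface and let $\pi:\widetilde\Sigma\to\Sigma$ be its universal cover. Then $\widetilde\Sigma$ is a sphere or a plane, and $\pi^{-1}(G)$ is a locally finite graph embedded in it.

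Fix a spanning tree $T$ of $G$ and one lift $\widetilde T$ of it, and put $R=V(\widetilde T)$. Let $G'$ be the finite planar subgraph of $\pi^{-1}(G)$ induced by the vertices at distance at most $n$ from $R$. Then $|R|=n$, and the degrees of the vertices of $R$ sum to $2|E(G)|\le6n+6g$.

Call $X\subseteq V(G')$ a \emph{witness} if $\pi$ is injective on $X$ and $G'[X]$ has a bramble of order at least $8k$ whose members all meet $R$.

\begin{claim}\label{cl:lift}
If the red subgraph of $G$ has the $a_1k$-grid as a minor, then $\pi(X)$ is red for some witness $X$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:lift}:}
Take a red model of the grid, with a tree for each grid vertex and an edge for each grid edge. Contracting the trees gives an embedding of the grid in $\Sigma$. By Theorem \ref{thm:GRS}, some $24k\times24k$ subgrid lies in a disc bounded by its boundary cycle. Undoing the contractions, the part $M$ of the model that represents this subgrid lies in an open disc $\Delta\subseteq\Sigma$.

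The outer $8k$ concentric cycles of the subgrid give disjoint cycles $C_1,\dots,C_{8k}$ of $M$. They are nested in $\Delta$, with $C_1$ outermost, and they all surround a vertex $v$ in a central tree of $M$. The middle $8k$ rows of the subgrid give disjoint connected subgraphs $P_1,\dots,P_{8k}$ of $M$, each meeting every $C_i$. The sets $V(C_i\cup P_j)$ form a bramble of order at least $8k$, since fewer than $8k$ vertices miss some $C_i$ and some $P_j$.

Let $\tilde v$ be the lift of $v$ in $R$. Lift $\Delta$ to the disc containing $\tilde v$, and let $X$ be the corresponding lift of $V(M)$. Since $M$ is connected and has at most $n$ vertices, $X\subseteq V(G')$. Also $\pi$ is injective on $X$. Follow a path in $T$ from $v$ until it first meets $C_1$. This path stays in $\Delta$ and meets every $C_i$. Its lift starting at $\tilde v$ lies both in $\widetilde T$ and in the lifted disc. So $R$ meets the lift of every $C_i$, and $X$ is a witness. \hfill$\Box$

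\medskip
Call the sets $\pi^{-1}(v)\cap V(G')$ \emph{fibers}. A random coloring of $G$ colors $G'$ by giving one random color to each fiber. We claim that the probability of a red witness does not decrease if we instead color the vertices of $G'$ independently.

Make this change for one fiber at a time, conditioning on all colors outside the fiber. If a red witness avoids the fiber, then the probability is 1 before and after the change. Otherwise, let $Y$ be the set of vertices $y$ in the fiber such that some witness contains $y$ and is red apart from possibly $y$. A witness has at most one vertex in the fiber, so a red witness exists exactly when some vertex of $Y$ is red. If $Y$ is empty, then both probabilities are 0. If not, the probability changes from $1/2$ to $1-2^{-|Y|}\ge1/2$. This proves the claim.

The lemma now follows from Claim \ref{cl:lift} and Lemma \ref{lem:plane}, applied to $G'$ and $R$.
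\end{proof}

\subsection{Almost embeddable graphs}

\begin{dfn}
Let $h$ be a positive integer. A graph $G$ is \emph{$h$-almost embeddable} if there is a set $A$ of at most $h$ vertices such that $G-A=G_0\cup G_1\cup\dots\cup G_h$, where the following hold.
\begin{enumerate}
\item The \emph{surface part} $G_0$ is embedded in a surface of Euler genus at most $h$.
\item The \emph{vortices} $G_1,\dots,G_h$ are pairwise disjoint and may be empty.
\item There are pairwise disjoint closed discs, one for each nonempty vortex. The disc for $G_j$ meets $G_0$ exactly in the vertices $x_1,\dots,x_m$ of $G_0\cap G_j$, which lie on its boundary in this order. Moreover, $G_j$ has a tree-decomposition $(B_1,\dots,B_m)$ indexed by a path, with $x_i\in B_i$ and $|B_i|\le h$ for all $i$.
\end{enumerate}
\end{dfn}

Let $\Gamma_k$ be obtained from the $k$-grid by adding parallel diagonals to all its squares, and then joining one corner of degree two to all other boundary vertices. An \emph{apex graph} is a graph that becomes planar after deleting one vertex. We use the following theorem of Fomin, Golovach and Thilikos.

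\begin{theorem}[\cite{FGT}]\label{thm:FGT}
For every apex graph $H$ there is $c_H$ such that every connected $H$-minor free graph of treewidth at least $c_Hk$ can be turned into $\Gamma_k$ by edge contractions alone.
\end{theorem}

The next lemma is a routine way of removing vortices. We include the proof because we need it for induced subgraphs with the surface part fixed in advance.

\begin{lemma}\label{lem:vortex}
For every $h$ there is an integer $a_2$ with the following property. Let $G$ be $h$-almost embeddable with surface part $G_0$, let $U\subseteq V(G)$, and let $k\ge1$ be an integer. If $\tw(G[U])\ge a_2k$, then $G_0[U\cap V(G_0)]$ has the $k$-grid as a minor.
\end{lemma}

\begin{proof}
Start with $G_0[U\cap V(G_0)]$. For each nonempty vortex $G_j$, add all of its vertices $x_1,\dots,x_m$, the path $x_1\cdots x_m$, and a new vertex $f_j$ adjacent to $x_1,\dots,x_m$. The resulting graph $G^+$ embeds in the same surface. By Euler's formula it has no minor isomorphic to the apex graph $K_{3,2h+3}$.

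Take a tree-decomposition of $G^+$. In every bag replace each $x_i$ by $B_i$, add $A$, and then keep only the vertices in $U$. The result is a tree-decomposition of $G[U]$, because the indices $i$ for which $B_i$ contains a given vertex form an interval, and the corresponding $x_i$ form a path in $G^+$. Hence
\[
\tw(G[U])+1\le h(\tw(G^+)+1)+h.
\]
So if $a_2$ is large enough, Theorem \ref{thm:FGT} shows that a component of $G^+$ contracts to $\Gamma_{k'}$, where $k'=(7h+1)k+2$.

Let $Z$ consist of the vertices $f_j$ and their neighbors. A vertex $f_j$ in this component and its neighbors are mapped into the closed neighborhood of one vertex of $\Gamma_{k'}$. That neighborhood contains at most seven vertices off the boundary. Thus the image of $Z$ contains at most $7h$ vertices off the boundary, and it misses one of $7h+1$ disjoint interior $k\times k$ subgrids. This subgrid is a minor of $G^+-Z$, which is a subgraph of $G_0[U\cap V(G_0)]$.
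\end{proof}

\section{Proof of main theorems}\label{sec:main}

The \emph{torso} of a bag in a tree-decomposition is the subgraph induced by the bag, with its intersection with each neighboring bag made into a clique. We use the structure theorem of Robertson and Seymour \cite{RS16}; see \cite[Chapter 12]{Diestel} for this formulation.

\begin{theorem}[\cite{RS16}]\label{thm:structure}
For every proper minor-closed family $\G$ there is $h$ such that every graph in $\G$ has a tree-decomposition whose torsos are all $h$-almost embeddable.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{thm:tail}}]
Take a tree-decomposition of $G$ as in Theorem \ref{thm:structure}. If a bag is contained in a neighboring bag, we merge the two. The new torso is a subgraph of the larger of the old ones, so it is still $h$-almost embeddable. We may therefore assume that there are at most $n$ bags. Fix a surface part for each torso.

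Let $U$ be the set of red vertices in a random coloring. The graph $G[U]$ is a subgraph of a graph obtained by gluing along cliques the red induced subgraphs of the torsos. So its treewidth is at most the largest of their treewidths.

Take $a_1$ from Lemma \ref{lem:surface} with $g=h$, and $a_2$ from Lemma \ref{lem:vortex}. If $\tw(G[U])\ge a_1a_2j$ for an integer $j\ge1$, then by Lemma \ref{lem:vortex} the surface part of some torso has a red $a_1j$-grid minor. Lemma \ref{lem:surface} gives
\[
\Pr\bigl(\tw(G[1/2])\ge a_1a_2j\bigr)\le n^2(6n+6h)^3\,2^{-j^2/3}.
\]
Hence there are $C_0,c_0>0$, depending only on $\G$, such that for every $k\ge0$,
\begin{equation}\label{eq:half}
\Pr\bigl(\tw(G[1/2])\ge k\bigr)\le C_0n^5e^{-c_0k^2}.
\end{equation}

Treewidth is monotone under taking subgraphs, so it suffices to consider $p=\frac12+\varepsilon$ with $\varepsilon\ge0$. Let $L$ be the density of the law of $G[p]$ with respect to the law of $G[1/2]$. Under the latter law,
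\[
\E[L^2]=\bigl(2p^2+2(1-p)^2\bigr)^n=(1+4\varepsilon^2)^n\le e^{4\varepsilon^2n}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:half},
\[
\Pr\bigl(\tw(G[p])\ge k\bigr)\le e^{2\varepsilon^2n}\bigl(C_0n^5e^{-c_0k^2}\bigr)^{1/2}.
\]
This is the required bound, with $C=\sqrt{C_0}$ and $c=c_0/2$. For $k=\sqrt{(2\varepsilon^2n+4\ln n)/c}$ the probability is at most $C/n$. Since the treewidth is always less than $n$, the last statement follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:classification}}]
If $\G$ excludes a planar graph, then it has bounded treewidth \cite{RS5}. Otherwise it contains, for each $n$, the graph $T_{\lfloor\sqrt n\rfloor}$ padded with isolated vertices to have $n$ vertices. Lemma \ref{lem:lower} gives the lower bounds on $w_\G(n,p)$ and the second condition for a sharp threshold. Theorem \ref{thm:tail} gives the upper bounds and the first condition.
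\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:alg}}]
For Statement 1, let $W=\tw(G[p])$. A tree-decomposition of width $O(W)$ can be found in time $2^{O(W)}n$ \cite{Approx}. So for every $\delta\in(0,1/2)$ the total running time is at most $C_\delta e^{\delta cW^2}n$, where $c$ is from Theorem \ref{thm:tail}. That theorem gives $\E[e^{cW^2/2}]=O(n^3)$. By Jensen's inequality,
\[
\E[e^{\delta cW^2}]\le\bigl(\E[e^{cW^2/2}]\bigr)^{2\delta}=O(n^{6\delta}).
\]
As $\delta$ is arbitrary, the expected time is $n^{1+o(1)}$.

For Statement 2, suppose that such an algorithm exists. Given a planar graph $J$, construct $G$ by Lemma \ref{lem:reduction}, sample $G[p]$, and run the algorithm. This decides whether $J$ is 3-colorable with success probability at least $2/3-o(1)$. Small instances can be solved directly, and repetition reduces the error. Since planar 3-colorability is NP-complete \cite{GJS}, we get $\mathrm{NP}\subseteq\mathrm{BPP}$.
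\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:planar}}]
Apply Lemma \ref{lem:plane} with $R$ equal to the vertex set of each component of $G$ in turn. The degrees sum to at most $6n$, so
\[
\Pr\bigl(\tw(G[1/2])\ge8k\bigr)\le216\,n^4\,2^{-k^2/3}.
\]
This tends to 0 for $k=\lfloor3.5\sqrt{\log_2n}\rfloor$, and monotonicity covers $p<1/2$. The other statements follow from Lemma \ref{lem:lower} and Theorem \ref{thm:alg}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our theorems concern vertex deletion, and they have no analogue at constant $p$ in the edge model of \cite{LW}. Fix any $p>0$. If each edge of the $m$-grid is replaced by $\lceil\log^2m\rceil$ paths of length two, then a.a.s.\ $G(p)$ still has the $m$-grid as a minor, so its treewidth is $n^{1/2-o(1)}$. Similarly, for the graph $G$ in Lemma \ref{lem:reduction}, a.a.s.\ every tie keeps a diamond and every link keeps an ordinary edge in $G(p)$. So planar 3-coloring stays hard under edge deletion for every fixed $p>0$.

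Excluding a minor cannot be replaced by bounded degree and small separators. Replace each vertex of $T_m$ by two twins. At least one twin survives with probability $1-(1-p)^2$. By Lemma \ref{lem:lower}, the treewidth is then $\Omega(\sqrt n)$ a.a.s.\ whenever $p>1-1/\sqrt2$.

Just above the threshold, Theorem \ref{thm:tail} gives $w_\G(n,\frac12+\varepsilon)=O(\sqrt{\log n}+\varepsilon\sqrt n)$. We have not shown that the dependence on $\varepsilon$ is optimal.

\begin{question}
For the family $\G$ of planar graphs, what is the order of $\limsup_{n\to\infty}w_\G(n,\frac12+\varepsilon)/\sqrt n$ as $\varepsilon\to0^+$?
\end{question}

Finally, our hardness proof uses the fact that deleting one end of a diamond removes the constraint that it imposes. Other problems may stay easy beyond $1/2$ in spite of large treewidth.

\begin{question}
For which $p>1/2$ can a maximum independent set of $G[p]$ be found in expected polynomial time for every planar graph $G$?
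\end{question}

\end{document}
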